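\documentclass[aps,pra,onecolumn,showpacs,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Reflectance of a random medium with a phase-conjugating boundary at arbitrary frequency shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflectance of a disordered waveguide closed by a phase-conjugating mirror is known in two limits, in which the scattering at the incident and conjugate frequencies is either identical or independent. Here the isotropic random-matrix model is solved for any frequency shift, thickness, and angular response of the mirror. The solution has the form of a series law for resistances. It is proved to be exact in the limit of many modes, also for an amplifying mirror, up to the thickness at which it diverges. It shows that a shift much larger than the inverse dwell time does not justify radiative transfer. As long as the shift is small compared to the scattering rate, the conjugate reflectance and the threshold thickness can exceed their radiative-transfer values by an arbitrarily large factor.
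\end{abstract}
\pacs{42.65.Hw, 42.25.Dd, 02.10.Yn}
\maketitle

Light that returns from a phase-conjugating mirror retraces its path, so that the phases picked up on the way in are undone on the way out \cite{Fisher}. The compensation is incomplete if the light is detuned from the pump frequency $\omega_0$, because the mirror converts $\omega_+=\omega_0+\Delta\omega$ into $\omega_-=\omega_0-\Delta\omega$. A random medium in front of the mirror offers paths of very different lengths. Each of them loses its phase compensation at a different value of $\Delta\omega$.

Paasschens, Brouwer, and Beenakker \cite{PBB} computed the fractions $R_\pm$ of diffusely incident power at $\omega_+$ that return at $\omega_\pm$ from such a system (length $L$, mean free path $l$, $N\gg1$ modes). They took the scattering matrices at the two frequencies to be equal if $\Delta\omega\,\tau_{\rm dwell}\ll1$, where $\tau_{\rm dwell}=L^2/cl$, and independent if $\Delta\omega\,\tau_{\rm dwell}\gg1$. The second assumption leads to the result of radiative transfer theory,
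\begin{equation}
R_-=\frac{T_0^2A}{1-(1-T_0)^2A^2},\qquad T_0=\frac1{1+s},\qquad s=\frac{2L}{\pi l},
\label{RT}
\end{equation}
with $A$ the reflectance of the bare mirror. For $A>1$ it diverges at $s=(A-1)^{-1}$. The longer account in Ref.~\cite{PJBB} treats the same two limits. The frequency dependence was later studied for a single mode and an ideal mirror \cite{BTB}. To our knowledge the multimode problem has not been solved between the limits.

In this paper we solve it, within the isotropy approximation of Ref.~\cite{PBB}, for arbitrary $\Delta\omega$ and $L/l$ and for a mirror with angle-dependent gain and phase. The result is Eq.~(\ref{main}). It contains both known limits, and it corrects the range of validity of the second. Equation (\ref{RT}) requires in general that $\Delta\omega$ be large compared to the scattering rate $c/l$, which exceeds $1/\tau_{\rm dwell}$ by a factor $(L/l)^2$. Between these two scales lies a third regime.

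Our approach draws on the theory of Andreev reflection. The mean amplitudes turn out to obey a two-stream Eilenberger equation in Riccati form \cite{Schopohl}, an equation known to be solvable by elliptic functions \cite{Galitski}. The integrals in Eq.~(\ref{main}) are familiar from diffusive normal-metal--superconductor junctions \cite{VZK}, for which angle-dependent boundaries have also been treated \cite{TNK}. Those junction theories assume $L\gg l$ and have no gain. At zero energy the case of arbitrary $L/l$ was solved in Ref.~\cite{BRM}. With gain, the expansion in repeated reflections need not converge. We avoid that expansion by adapting the method of characteristics for matrix-valued diffusions \cite{char}.

We measure the distance $x\in[0,s]$ from the mirror in units of $\pi l/2$. The $N$-component amplitudes ${\bf u}_\pm$ and ${\bf v}_\pm$ of the waves at $\omega_\pm$ that move towards and away from the mirror obey the Stratonovich equations
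\begin{equation}
d{\bf v}_\pm=\pm\tfrac12 i\eta\,{\bf v}_\pm dx+d{\bf B}\circ{\bf u}_\pm,\qquad
d{\bf u}_\pm=\mp\tfrac12 i\eta\,{\bf u}_\pm dx+d{\bf B}^*\circ{\bf v}_\pm .
\label{model}
\end{equation}
The backscattering matrix ${\bf B}={\bf B}^{\rm T}$ is a complex Brownian motion, the same at both frequencies, with
\begin{equation}
dB_{ij}\,dB_{kl}^*=\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{N+1}\,dx,\qquad dB_{ij}\,dB_{kl}=0 .
\label{noise}
\end{equation}
This is the standard isotropic model of a disordered waveguide \cite{DMPK}, with a common velocity for all modes \cite{dynamic}. Forward scattering and propagation phases at $\omega_0$ have been removed by a unitary change of basis, which affects neither Eq.~(\ref{noise}) nor $R_\pm$. The frequency shift enters through
\begin{equation}
\eta=2\Delta\omega\,\tau_s,\qquad \tau_s=\pi^2l/4c,\qquad \tau_{\rm dwell}=s^2\tau_s .
\end{equation}
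The coefficient in $\tau_s$ is fixed by the two-dimensional diffusion constant $cl/2$. At $\eta=0$ the model is the degenerate ensemble of Ref.~\cite{PBB}.

After the pump phase is absorbed into the amplitudes at $\omega_-$, the mirror imposes ${\bf v}_-^*={\bf a}{\bf u}_+$ and ${\bf v}_+={\bf a}{\bf u}_-^*$ at $x=0$, with ${\bf a}={\rm diag}(a_1,\ldots,a_N)$. An overbar denotes the average over modes for $N\to\infty$, so that $A=\overline{|a|^2}$. We assume that (i) the $a_n$ lie in a fixed compact set ${\cal A}$; (ii) mode averages of Lipschitz functions of $a$ converge with error $O(N^{-1/2})$; and (iii) $\overline{|a-z|^{-2}}=\infty$ for each $z\in{\cal A}$. These conditions hold for a scalar mirror, $a_n=a$. They also hold for the four-wave-mixing mirror of Ref.~\cite{PBB}, with coupling $\alpha$ and detuning $\delta\neq0$,\footnote{For a time dependence $e^{-i\omega t}$ the coupled-wave equations give the sign of $i\delta$ written here. References \cite{PBB,PJBB} have the complex conjugate. The choice does not matter in their two limits, but for general $\eta$ only the joint substitution $a\to a^*$, $\eta\to-\eta$ leaves $R_\pm$ unchanged. Our results hold for either choice.}
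\begin{equation}
a(\phi)=\Bigl[\sqrt{1+\delta^2}\,\cot\bigl(\alpha\sqrt{1+\delta^2}/\cos\phi\bigr)-i\delta\Bigr]^{-1},
\label{fwm}
\end{equation}
where the modes are equally spaced in $y=\sin\phi\in(0,1)$. In that case ${\cal A}$ is a circle, and each of its points is attained at an angle where $a$ is smooth, which gives (iii). The bound $|da/dy|\le{\rm const}\times(1-y)^{-3/2}$ gives (ii), with error $O(N^{-2/3})$.

We collect $2N$ solutions in matrices ${\bf U}$ and ${\bf V}$, with columns $({\bf u}_+,{\bf u}_-^*)$ and $({\bf v}_-^*,{\bf v}_+)$:
\begin{equation}
d{\bf V}=\tfrac12i\eta{\bf V}dx+d{\bf Z}\circ{\bf U},\qquad
d{\bf U}=-\tfrac12i\eta{\bf U}dx+d{\bf Z}\circ{\bf V},\qquad
{\bf Z}=\begin{pmatrix}0&{\bf B}^*\\ {\bf B}&0\end{pmatrix}.
\label{UV}
\end{equation}
The initial values are ${\bf U}(0)=1$ and ${\bf V}(0)={\rm diag}({\bf a},{\bf a})$. In terms of the $N\times N$ blocks of ${\bf Y}={\bf V}(s){\bf U}(s)^{-1}$ the reflectances are
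\begin{equation}
R_-=N^{-1}\Tr{\bf Y}_{11}^{\vphantom\dagger}{\bf Y}_{11}^\dagger,\qquad
R_+=N^{-1}\Tr{\bf Y}_{21}^{\vphantom\dagger}{\bf Y}_{21}^\dagger .
\label{Rdef}
\end{equation}

The moments of ${\bf Y}$ satisfy an infinite hierarchy of equations. To close it we compare Eq.~(\ref{UV}) with a deterministic problem for two vectors $\psi_j=(v_j,u_j)$, $j=1,2$,
\begin{subequations}\label{psi}
\begin{gather}
v_j'=\tfrac12i\eta v_j+qu_j,\qquad u_j'=-\tfrac12i\eta u_j+qv_j,\qquad q=u_1u_2-v_1v_2,\\
\psi_1(s)=(f,1),\qquad\psi_2(s)=(1,0).
\end{gather}
\end{subequations}
A prime denotes $d/dx$, and the complex number $f$ will be fixed below. The Wronskian is $u_1v_2-u_2v_1=1$. With $p_j=u_j^2-v_j^2$ and $\sigma=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ it follows that
\begin{equation}
q^2-p_1p_2=1,\qquad p_1\psi_2=(q+\sigma)\psi_1,\qquad p_2\psi_1=(q-\sigma)\psi_2 .
\label{ids}
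\end{equation}
Now define
\begin{equation}
{\bf X}=u_1{\bf V}-v_1{\bf U},\qquad{\bf W}=v_2{\bf U}-u_2{\bf V},\qquad{\bf F}={\bf X}{\bf W}^{-1},
\end{equation}
so that ${\bf F}(s)={\bf Y}-f$. Equations (\ref{UV}) and (\ref{psi}) give
\begin{equation}
d{\bf X}=(d{\bf Z}-q\,dx)\circ(p_1{\bf W}+q{\bf X}),\qquad
d{\bf W}=-(d{\bf Z}-q\,dx)\circ(q{\bf W}+p_2{\bf X}).
\end{equation}
Hence $d{\bf F}=\Phi[d{\bf Z}-q\,dx]$ in the Stratonovich sense, where
\begin{equation}
\Phi[{\bf P}]=p_1{\bf P}+q({\bf F}{\bf P}+{\bf P}{\bf F})+p_2{\bf F}{\bf P}{\bf F}.
\end{equation}
To convert to the It\^o form we need the contraction
\begin{equation}
d{\bf Z}\,{\bf P}\,d{\bf Z}=\Sigma[{\bf P}]\,dx,\qquad
\Sigma[{\bf P}]=\frac{{\rm diag}\bigl(\Tr{\bf P}_{22}+{\bf P}_{22}^{\rm T},\ \Tr{\bf P}_{11}+{\bf P}_{11}^{\rm T}\bigr)}{N+1}.
\label{Sigma}
\end{equation}
Since $\Sigma[1]=1$, the It\^o correction is $(p_1+q{\bf F})(q+p_2{\bf F})+(q+p_2{\bf F})\Sigma[{\bf F}](q+p_2{\bf F})$ per unit length. By Eq.~(\ref{ids}) its first term equals $q\Phi[1]-{\bf F}$. We arrive at the exact equation
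\begin{equation}
d{\bf F}=-{\bf F}dx+(q+p_2{\bf F})\Sigma[{\bf F}](q+p_2{\bf F})\,dx+\Phi[d{\bf Z}].
\label{Ito}
\end{equation}

The nonlinear drift in Eq.~(\ref{Ito}) is small for large $N$ if the diagonal blocks of ${\bf F}$ have zero trace. We therefore choose $f$ such that this holds at the mirror,
\begin{equation}
\overline{F_0}=0,\qquad F_0(a)=\frac{u_1(0)\,a-v_1(0)}{v_2(0)-u_2(0)\,a}.
\label{bc}
\end{equation}
The second moments of ${\bf F}$ are then governed by two Riccati equations, labeled by $\nu=\pm1$:
\begin{equation}
k_\nu'=-2k_\nu+\nu\bigl(|p_1|^2+2|q|^2k_\nu+|p_2|^2k_\nu^2\bigr),\qquad k_\nu(0)=\overline{|F_0|^2}.
\label{Riccati}
\end{equation}
Comparison of the two gives $|k_-|\le k_+$. We call a solution of Eqs.~(\ref{psi}) and (\ref{bc}) on $[0,s]$ \emph{regular} if $F_0$ has no pole in ${\cal A}$ and $k_+$ is finite on $[0,s]$.

In Appendix \ref{appA} we prove that for any regular solution, at fixed $s$ and $\eta$,
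\begin{equation}
R_-+\nu R_+=|f|^2+k_\nu(s)+O(N^{-1/8}),\qquad N^{-1}\Tr{\bf Y}_{11}=f+O(N^{-1/8}),
\label{limit}
\end{equation}
with probability $1-O(N^{-1/2})$. Thus $f$ is the amplitude of the reconstructed wave front, and there is at most one regular solution. In Appendix \ref{appB} we prove that a regular solution exists for all $s$ below a threshold $s_c\in(0,\infty]$, and that if $s_c$ is finite the limiting $R_-$ diverges as $s\uparrow s_c$. For a passive mirror ($|a|\le1$ on ${\cal A}$), and for the mirror (\ref{fwm}) at $\eta=0$, we have $s_c=\infty$, and the ensemble averages $\langle R_\pm\rangle$ converge to the same limits. In other cases Eq.~(\ref{limit}) describes a typical sample, and says nothing about rare resonant samples. From now on $R_\pm$ denotes the large-$N$ limit.

The Riccati equations can be integrated. Let $m_1=|u_1|^2-\nu|v_1|^2$, $m_2=|v_2|^2-\nu|u_2|^2$, and $\lambda=1-\nu|q|^2$. Taking the squared moduli of the components in Eq.~(\ref{ids}) and comparing with Eq.~(\ref{psi}), we find
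\begin{equation}
m_1'=|p_1|^2m_2-\lambda m_1,\qquad m_2'=\lambda m_2-|p_2|^2m_1 .
\end{equation}
The combination $J=m_1-\nu m_2k_\nu$ therefore satisfies
\begin{equation}
J'=(\nu|p_2|^2k_\nu-\lambda)J,\qquad (m_2J)'=-|p_2|^2J^2 .
\label{J}
\end{equation}
At the entrance $m_2=1$ and $J=1-R_+-\nu R_-$. At the mirror we use $(a,1)/(v_2-u_2a)=\psi_1+F_0\psi_2$ and $\overline{F_0}=0$, which show that $J(0)$ is the mode average of $(1-\nu|a|^2)/|v_2-u_2a|^2$. According to Eq.~(\ref{J}) the derivative of $1/(m_2J)$ is $|p_2|^2/m_2^2$. This depends only on the ratio $b=u_2/v_2$. Integration gives our main result,
\begin{subequations}\label{main}
\begin{gather}
\frac1{1-R_+-\nu R_-}=\frac1{\Gamma_\nu}+I_\nu,\qquad\nu=\pm1,\\
\Gamma_\nu=(1-\nu|b_0|^2)\,\overline{\left(\frac{1-\nu|a|^2}{|1-b_0a|^2}\right)},\qquad
I_\nu=\int_0^s\frac{|1-b^2|^2}{(1-\nu|b|^2)^2}\,dx,
\end{gather}
\end{subequations}
with $b_0=b(0)$. The mirror and the medium act as two resistances in series.

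If $|b|<1$ on $[0,s]$ and $b_0a\ne1$ on ${\cal A}$, then Eq.~(\ref{J}) shows that the solution is regular precisely when
\begin{equation}
1+\Gamma_+I_+>0 .
\label{crit}
\end{equation}
With gain, $|b|$ may cross unity. Since $1/(m_2J)$ is meromorphic near the real $x$-axis, $I_+$ is then to be taken along a path that bypasses the pole, which gives its finite part. If $J(0)=0$, as for a lossless mirror with $\nu=1$, then $1-R_+-\nu R_-=0$. In the exceptional cases $|b_0|=1$ and $b_0=\infty$ one uses Eqs.~(\ref{Riccati}) and (\ref{limit}) directly.

It remains to find $b$. Equation (\ref{psi}) implies $b'=q(1-b^2)-i\eta b$ and has the first integral $q^2+2i\eta v_1u_2=f^2$. The Wronskian gives $v_1v_2=(b-q)/(1-b^2)$. Elimination of $q$ leads to
\begin{equation}
b'^2=f^2+(\mu^2-2f^2)b^2+(f^2+2i\eta)b^4,\qquad\mu^2=-\eta^2-2i\eta,
\label{elliptic}
\end{equation}
with $b(s)=0$ and $b'(s)=-f$. Hence $b$ is a rescaled Jacobi function sn of $s-x$. The condition (\ref{bc}) becomes
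\begin{equation}
\overline{\left(\frac a{1-b_0a}\right)}=\frac{b_0-q(0)}{1-b_0^2}.
\label{self}
\end{equation}
The whole problem is thereby reduced to one equation for the complex number $f$.

We first recover the known limits. For $\eta=0$ we have $q=-f$ and $b=\tanh f(s-x)$, so that
\begin{equation}
I_+=\frac{\tan(2s\im f)}{2\im f},\qquad I_-=\frac{\tanh(2s\re f)}{2\re f}.
\end{equation}
If $sf$ tends to a finite limit $\artanh a_0$ for $s\to\infty$, then Eq.~(\ref{self}) becomes the equation for the effective amplitude $a_0$ of Ref.~\cite{PBB}. Provided $\Gamma_\nu$ does not tend to zero, the boundary resistance is negligible and
\begin{equation}
\left.\begin{matrix}R_-\\1-R_+\end{matrix}\right\}\simeq\frac1{2s}\left[\frac{1+|a_0|^2}{\re a_0}\re\artanh a_0\mp\frac{1-|a_0|^2}{\im a_0}\im\artanh a_0\right].
\end{equation}
This is the degenerate result of Ref.~\cite{PBB}, written in real form.

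For $\eta\to\infty$ at fixed $s$ we average Eq.~(\ref{psi}) over the fast phases $e^{\pm i\eta x/2}$. Uniformly for bounded $f$ this gives $b=O(1/\eta)$ and $v_1/u_1=fe^{(1-i\eta)(s-x)}+O(1/\eta)$. By Rouch\'e's theorem Eq.~(\ref{bc}) then has a root near $f=\bar a\,e^{-(1-i\eta)s}$. It follows that $\Gamma_\nu\to1-\nu A$ and $I_\nu\to s$. Equations (\ref{main}) and (\ref{crit}) reduce to Eq.~(\ref{RT}) and its threshold. Notice that the large parameter here is $\Delta\omega\,\tau_s$.

The entire crossover is elementary for a weakly reflecting mirror. To first order in $a$, Eqs.~(\ref{elliptic}) and (\ref{self}) give $b=\bar a\,D^{-1}\sinh\mu(s-x)$, with $D=\mu\cosh\mu s+(1-i\eta)\sinh\mu s$. To second order, Eq.~(\ref{main}) gives $R_-=T_0^2(A+|b_0|^2+2\int_0^s|b|^2dx)$. With $\mu=\mu_1+i\mu_2$ we obtain, at fixed $s$ and $\eta$,
\begin{subequations}\label{weak}
\begin{align}
R_-&=T_0^2\bigl(A+|\bar a|^2\,{\cal C}\bigr)+O(a^4),\\
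{\cal C}&=\frac1{|D|^2}\left(|\sinh\mu s|^2+\frac{\sinh2\mu_1s}{2\mu_1}-\frac{\sin2\mu_2s}{2\mu_2}\right).
\end{align}
\end{subequations}
Radiative transfer corresponds to ${\cal C}=0$. We take $\eta>0$ from here on. For $s\to\infty$ at fixed $X=(8\Delta\omega\,\tau_{\rm dwell})^{1/2}$,
\begin{equation}
{\cal C}\simeq2s\,\frac{\sinh X-\sin X}{X(\cosh X-\cos X)}.
\label{C2}
\end{equation}
For $X\gg1$ this is $\eta^{-1/2}$, which is large and independent of $L$. Equation (\ref{C2}) has the line shape of the long-range correlation of the total transmission, known from diagrammatic theory \cite{C2}. That provides a check, because to this order $R_-$ is a two-frequency correlator of four transmission amplitudes.

The enhancement is not restricted to weak mirrors. For a passive mirror the limit $s\to\infty$ at fixed $\eta$ is worked out in Appendix \ref{appC}. In this limit $\Delta\omega\,\tau_{\rm dwell}\to\infty$, and the elliptic function degenerates into
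\begin{subequations}\label{sep}
\begin{gather}
b={\cal B}(g)\equiv\frac g{1-i\eta+\kappa(g)},\qquad\kappa(g)=-i\sqrt{\eta^2+2i\eta(1-g^2)},\\
g(x)=\frac{g_0}{\cosh\mu x+\mu^{-1}\kappa(g_0)\sinh\mu x},\qquad\mu=\kappa(0).
\end{gather}
\end{subequations}
The square root is the principal one, and $g=v_1/u_1$. For a scalar mirror $g_0=a$. In general $g_0$ is the unique root of Eq.~(\ref{fixed}). For $A<1$ we find from Eq.~(\ref{main}) that
\begin{equation}
\lim_{s\to\infty}s^2R_-=\frac1{2\Gamma_+}-\frac1{2\Gamma_-}+2\int_0^\infty\frac{|b|^2|1-b^2|^2}{(1-|b|^4)^2}\,dx,
\label{thick}
\end{equation}
whereas Eq.~(\ref{RT}) gives $A/(1-A^2)$. For a scalar mirror with $0<|a|<1$ and $\eta\to0$ we substitute $y=x\sqrt\eta$. The right-hand side of Eq.~(\ref{thick}) is then asymptotic to
\begin{equation}
\frac2{\sqrt\eta}\int_0^\infty\frac{|\beta|^2|1-\beta^2|^2}{(1-|\beta|^4)^2}\,dy,\qquad
\beta=\frac a{\cosh[(1-i)y]+\sqrt{1-a^2}\,\sinh[(1-i)y]}.
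\label{sqrt}
\end{equation}
Such a mirror thus has three regimes. The conjugate reflectance is of order $l/L$ for $\Delta\omega\ll1/\tau_{\rm dwell}$, of order $(l/L)^2(\Delta\omega\,\tau_s)^{-1/2}$ for $1/\tau_{\rm dwell}\ll\Delta\omega\ll1/\tau_s$, and of order $(l/L)^2$ for $\Delta\omega\gg1/\tau_s$.

The threshold of an amplifying mirror changes as well. For a scalar mirror $a=\sqrt A\,e^{i\chi}$ and any $\eta>0$, we show in Appendix \ref{appC} that $s_c$ is finite when $A$ is slightly larger than 1, and that
\begin{equation}
\lim_{A\downarrow1}\,(A-1)\,s_c=\frac{2\sin^2\chi}{\re\kappa(e^{i\chi})}.
\label{threshold}
\end{equation}
Radiative transfer predicts the value 1. That value is recovered for $\eta\to\infty$, and also at $\sin\chi=0$, where the ratio is defined by continuity. At any other fixed phase the right-hand side grows as $\eta^{-1/2}$ for $\eta\to0$. For $\chi=\pi/2$ it is asymptotic to $(\Delta\omega\,\tau_s)^{-1/2}$. The divergence is then postponed by this large factor, even though $\Delta\omega\,\tau_{\rm dwell}\to\infty$ at the threshold.

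The origin of the intermediate regime can be understood qualitatively. The dwell time is the duration of paths that cross the whole medium. Most of the light that leaves the mirror returns to it much sooner. Paths that stay within a distance $L_\omega\simeq(cl/\Delta\omega)^{1/2}$ of the mirror keep their phase compensation, however thick the medium is. This is the layer in which $b$ differs from zero. Inside it the resistivities for the sum and for the difference of the two intensities, the integrands of $I_+$ and $I_-$, are unequal. The conjugate reflectance measures the difference of the two total resistances. The layer contributes an amount of order $L_\omega/l$ to that difference, and the mirror itself only an amount of order unity.

In conclusion, we have obtained the reflectance of a multimode random medium with a phase-conjugating boundary for every frequency shift, up to the point where the stationary response diverges. For a weakly reflecting mirror the result implies a slow $\Delta\omega^{-1/2}$ tail in the conjugate brightness, relative to that of the bare mirror. This tail should make phase compensation observable without resolving the inverse dwell time. The theory is exact for the isotropic model with $N\to\infty$ taken first. It leaves out localization, mode-dependent velocities and scattering rates, and pump depletion. The threshold $s_c$ refers to one frequency shift, so the dynamical stability of a given device is a further question, which involves all shifts at once.

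\appendix

\section{Proof of the large-$N$ limit}\label{appA}

Fix a regular solution. Constants $C$ may depend on it, but not on $N$. Define
\begin{equation}
t_i=N^{-1}\Tr{\bf F}_{ii},\qquad K_{ij}=N^{-1}\Tr{\bf F}_{ij}^{\vphantom\dagger}{\bf F}_{ij}^\dagger,\qquad
M_r=1+(2N)^{-1}\Tr({\bf F}{\bf F}^\dagger)^{r/2}.
\end{equation}
By Eq.~(\ref{Riccati}), the $2\times2$ matrix $K^\infty=\frac12(k_++k_-)+\frac12(k_+-k_-)\sigma$ solves $K'={\cal G}(K)$, where
\begin{equation}
{\cal G}(K)=-2K+|p_1|^2\sigma+|q|^2(K\sigma+\sigma K)+|p_2|^2K\sigma K .
\label{G}
\end{equation}
At $x=0$ the operator norm $\|{\bf F}\|$ is bounded, while $|t|\equiv\max_i|t_i|$ and $\|K-K^\infty\|$ are $O(N^{-1/2})$. Let $x_*$ be the first point at which one of the inequalities
\begin{equation}
\|{\bf F}\|<N^{1/8},\qquad|t|<N^{-1/8},\qquad\|K-K^\infty\|<N^{-1/8}
\label{stop}
\end{equation}
fails, or $x_*=s$ if none does. The linear flow (\ref{UV}) is invertible, so ${\bf X}$ and ${\bf W}$ have no common null vector. Therefore ${\bf W}$ cannot become singular while ${\bf F}$ stays bounded, and Eq.~(\ref{Ito}) holds on $[0,x_*]$. On that interval
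\begin{equation}
M_2\le C,\qquad M_{r+1}\le N^{1/8}M_r,\qquad\|\Sigma[{\bf F}]\|\le|t|+N^{-7/8}.
\label{apriori}
\end{equation}

We call a product of block projectors and at most $j$ factors ${\bf F}$ or ${\bf F}^\dagger$ (or their transposes) a word of degree $j$. By H\"older's inequality its trace is at most $CNM_j$ in modulus. For words ${\bf P}$ and ${\bf Q}$ of degrees $j$ and $j'$, Eq.~(\ref{Sigma}) gives
\begin{equation}
N^{-1}\Tr\bigl(\Sigma[{\bf P}]{\bf Q}\bigr)=\frac{\Tr{\bf P}_{22}\Tr{\bf Q}_{11}+\Tr{\bf P}_{11}\Tr{\bf Q}_{22}}{N(N+1)}+O(N^{-1}M_{j+j'}).
\label{contract}
\end{equation}
By Eq.~(\ref{noise}), the martingale with increment $N^{-1}\Tr({\bf P}\,d{\bf Z})$ has quadratic variation at most $CN^{-2}M_{2j}$ per unit length.

We first bound $M_r$ for fixed even $r$, using It\^o's formula. The drift in Eq.~(\ref{Ito}) contributes at most $C(M_r+\|\Sigma[{\bf F}]\|M_{r+1})\le CM_r$. In a second-order term two of the $r$ factors are replaced by $\Phi[d{\bf Z}]$ or its adjoint, and each of these has at most one factor ${\bf F}$ on either side of $d{\bf Z}$. Such a term has the form (\ref{contract}) with $j+j'=r+2$ and $2\le j\le r$. Since $M_j$ is log-convex in $j$, we have $M_jM_{j'}\le M_2M_r\le CM_r$. Also $N^{-1}M_{r+2}\le M_r$. Gronwall's inequality now gives
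\begin{equation}
\langle M_r(x_*)\rangle\le C_r .
\label{moments}
\end{equation}
The second moment thus controls all higher ones. This is why no smallness assumption on the gain is needed.

Next consider $t_i$. By Eq.~(\ref{apriori}) its drift is at most $C(|t|+N^{-7/8})$ in modulus, and its quadratic variation is at most $CN^{-2}\sup M_4\le CN^{-7/4}$. The inequalities of Doob and Gronwall give
\begin{equation}
\bigl\langle\sup\nolimits_{x\le x_*}|t|^2\bigr\rangle\le CN^{-1}.
\label{tbound}
\end{equation}

Finally consider $K_{ij}$. The linear drift gives $-2K_{ij}$, and the nonlinear drift at most $C\|\Sigma[{\bf F}]\|M_3$. The second-order term is $N^{-1}\Tr(\Pi_i\Phi[d{\bf Z}]\Pi_j\Phi[d{\bf Z}]^\dagger)$, with $\Pi_i$ the block projectors. We expand it into sixteen terms and apply Eq.~(\ref{contract}). The four terms that pair a part of $\Phi$ with its own adjoint give the remaining terms of Eq.~(\ref{G}). In each of the other twelve, the product of traces contains a factor $t_l$ or $t_l^*$. The drift of $K$ therefore differs from ${\cal G}(K)$ by at most
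\begin{equation}
C\bigl(|t|+\|\Sigma[{\bf F}]\|M_3+N^{-1}M_4\bigr)\le C\bigl(N^{1/8}|t|+N^{-3/4}\bigr).
\end{equation}
Its quadratic variation is at most $CN^{-2}\sup M_6\le CN^{-3/2}$. Because ${\cal G}$ is Lipschitz on bounded sets, the same two inequalities and Eq.~(\ref{tbound}) give
\begin{equation}
\bigl\langle\sup\nolimits_{x\le x_*}\|K-K^\infty\|^2\bigr\rangle\le CN^{-3/4}.
\label{Kbound}
\end{equation}

We now apply Markov's inequality to Eqs.~(\ref{moments}), (\ref{tbound}), and (\ref{Kbound}), using $\|{\bf F}\|^{12}\le2NM_{12}$. Each of the conditions (\ref{stop}) fails at $x_*$ with probability $O(N^{-1/2})$. With the complementary probability all three hold at $x=s$. There $R_+=K_{21}$, $R_-=K_{11}+|f|^2+2\re(f^*t_1)$, and $N^{-1}\Tr{\bf Y}_{11}=f+t_1$. This proves Eq.~(\ref{limit}).

\section{Existence of the solution up to the threshold}\label{appB}

At $s=0$ there is a regular solution, with $f=\bar a$. We first show that a regular solution persists under small changes of $s$, $\eta$, or the overall amplitude of the mirror. By the implicit function theorem and continuous dependence on the data, it suffices to show that $\partial_f\overline{F_0}\neq0$.

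Since the Wronskian is fixed, we may write $\partial_f\psi_1=\theta\psi_1+\xi\psi_2$ and $\partial_f\psi_2=\zeta\psi_1-\theta\psi_2$. Equations (\ref{psi}) and (\ref{ids}) give
\begin{equation}
\partial_fq=p_2\xi+p_1\zeta,\qquad\xi'=p_1\partial_fq,\qquad\zeta'=-p_2\partial_fq,
\end{equation}
with $\xi(s)=1$ and $\zeta(s)=0$. At the mirror $\partial_fF_0=-\xi+2\theta F_0+\zeta F_0^2$. Let $h$ solve
\begin{equation}
h'=(p_1+p_2h)^2=-2h+p_1^2+2q^2h+p_2^2h^2,\qquad h(0)=\overline{F_0^2}.
\end{equation}
Comparison with Eq.~(\ref{Riccati}) gives $|h|\le k_+$, so $h$ is finite on $[0,s]$. The function $\xi-h\zeta$ equals 1 at $x=s$ and obeys the linear equation $(\xi-h\zeta)'=p_2(p_1+p_2h)(\xi-h\zeta)$. Its value at $x=0$, which is $-\partial_f\overline{F_0}$, is therefore nonzero.

Let $[0,s_c)$ be the maximal interval of thicknesses with a regular solution. Suppose that $s_c<\infty$ and that $R_++R_-=|f|^2+k_+(s)$ stays bounded along a sequence $s\uparrow s_c$. The function $w=|u_2|^2+|v_2|^2$ satisfies $|w'|\le2|q|w$, $w\ge|p_2|$, and $w(s)=1$. Hence
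\begin{equation}
(w^2k_+)'\ge w^2|p_1|^2+(2|q|^2-4|q|-2)\,w^2k_+\ge|q^2-1|^2-4w^2k_+ .
\end{equation}
Integration yields $\int_0^s|q^2-1|^2dx\le e^{4s}k_+(s)$. So $\int_0^s|q|dx$ is bounded along the sequence. By Eq.~(\ref{psi}) the $\psi_j$ are uniformly bounded, and so is $k_+(x)\le e^{2s}k_+(s)$. A subsequence then converges to a solution of the differential equations on $[0,s_c]$.

The limiting $F_0$ has no pole in ${\cal A}$. Indeed, its numerator and denominator cannot vanish together, so a pole would force $k_+(0)\to\infty$ by condition (iii) and Fatou's lemma. The conditions at $x=0$ thus pass to the limit, and the limiting solution is regular. It persists beyond $s_c$, which is a contradiction. We conclude that $R_++R_-\to\infty$ as $s\uparrow s_c$. For $\nu=-1$ we have $J(0)>0$, so Eq.~(\ref{J}) gives $R_->R_+-1$. Hence $R_-\to\infty$.

It follows that $s_c=\infty$ whenever $\|{\bf Y}\|$ has a bound independent of $N$, $s$, and the disorder. In that case Eq.~(\ref{limit}) also implies convergence of the averages. Equation (\ref{UV}) conserves ${\bf V}^\dagger{\bf V}-{\bf U}^\dagger{\bf U}$, so $\|{\bf Y}\|\le1$ for a passive mirror. At $\eta=0$ it also conserves ${\bf U}^\dagger{\bf V}-{\bf V}^\dagger{\bf U}$. The mirror (\ref{fwm}) has $\im a=\delta|a|^2$, so that ${\bf V}^\dagger{\bf V}-{\bf U}^\dagger{\bf U}<({\bf U}^\dagger{\bf V}-{\bf V}^\dagger{\bf U})/2i\delta$ for all $x$. This gives $\|{\bf Y}\|\le1+1/|\delta|$.

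\section{Thick medium}\label{appC}

In terms of $g=v_1/u_1$ and $b=u_2/v_2$, Eqs.~(\ref{psi}) and (\ref{bc}) read
\begin{equation}
g'=q(1-g^2)+i\eta g,\qquad b'=q(1-b^2)-i\eta b,\qquad q=\frac{b-g}{1-bg},
\label{gb}
\end{equation}
with $b(s)=0$ and $g(0)={\cal M}(b_0)$. The function ${\cal M}(b)$ is defined by ${\cal M}/(1-b{\cal M})=\overline{a/(1-ba)}$. For $\eta>0$ the origin is a hyperbolic fixed point, with exponents $\mp\mu$ and eigendirections $g/b=1-i\eta\pm\mu$.

The zero level of the first integral is the curve $(b-g)^2+2i\eta bg(1-bg)=0$, of which $b={\cal B}(g)$ is a branch. The function $\kappa$ is analytic and nonzero near the closed unit disk. On that disk $\im\kappa<0$, and $\re\kappa>0$ except at $g=\pm1$. Hence $|{\cal B}(g)|\le(1+\eta^2)^{-1/2}|g|$. Substitution shows that $q(1-g^2)=-(i\eta+\kappa)g$ on this branch, so that
\begin{equation}
g'=-\kappa(g)\,g,\qquad(1/g)''=\mu^2/g .
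\end{equation}
The first equation shows that every orbit with $|g_0|\le1$ decays to the origin, so the branch lies in the stable manifold. The second gives Eq.~(\ref{sep}).

Let the mirror be passive and $|b|<1$. The map $a\mapsto a/(1-ba)$ takes the closed unit disk onto a convex set, so $|{\cal M}(b)|\le1$. The analytic map ${\cal B}\circ{\cal M}$ therefore takes the open disk into a compact subset of itself. By the Schwarz--Pick lemma it has a unique fixed point, at which its derivative has modulus less than 1. In other words,
\begin{equation}
g_0={\cal M}\bigl({\cal B}(g_0)\bigr),\qquad|g_0|\le1,
\label{fixed}
\end{equation}
has a unique root, and there the curve $g={\cal M}(b)$ crosses the stable manifold transversally.

The line $b=0$ is transverse to the unstable direction at the origin. By the inclination lemma \cite{Palis}, its image under the backward flow over a distance $s$ contains a disk that converges in $C^1$, for $s\to\infty$, to any given compact disk in the stable manifold. For all $s\ge s_0$ the boundary-value problem thus has a solution that is continuous in $s$ and tends to Eq.~(\ref{sep}). Near the origin the orbit stays in a backward-invariant cone that contains the line $b=0$ and excludes the unstable direction. It therefore decays exponentially in $x$, uniformly in $s$. It follows that $|b|$ stays below a constant less than 1, and that $I_\nu-s$ converges.

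Since $\Gamma_+\ge0$, this solution is regular by Eq.~(\ref{crit}). With $z_\nu=\Gamma_\nu^{-1}+I_\nu$ we have $R_-=(z_+-z_-)/2z_+z_-$, which gives Eq.~(\ref{thick}). For a scalar mirror with $|a|<1$ and small $\eta$, the terms $1/\Gamma_\nu$ are bounded and $\re\kappa\ge{\rm const}\times\sqrt\eta$ on $|g|\le|a|$. Dominated convergence then gives Eq.~(\ref{sqrt}).

Now take $a=\sqrt A\,e^{i\chi}$ with $A$ slightly above 1. For $s\le s_0$ the regular solutions at $A=1$ persist, by Appendix \ref{appB} and compactness. For $s\ge s_0$ the transverse intersection persists. Uniformly in $A$ it gives a solution with $|b|$ and $|ab_0|$ bounded away from 1, with $I_+=s+O(1)$, and with
\begin{equation}
\Gamma_+=-(A-1)\frac{1-|b_0|^2}{|1-ab_0|^2}.
\end{equation}
This solution is regular until $1+\Gamma_+I_+$ first vanishes. There the reflectance diverges, so that point is $s_c$. As $A\downarrow1$ we have $s_c\to\infty$ and $b_0\to{\cal B}(e^{i\chi})$. Consequently $(A-1)s_c\to|1-ab_0|^2/(1-|b_0|^2)$, evaluated at $a=e^{i\chi}$. For $a=\pm1$ we have $ab_0=(1-2i\eta)^{-1}$, and this limit equals 1. Otherwise its inverse is the real part of
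\begin{equation}
\frac{1+ab_0}{1-ab_0}=i\cot\chi+\frac{i\eta+\kappa(e^{i\chi})}{2\sin^2\chi},
\end{equation}
which proves Eq.~(\ref{threshold}).

\end{document}
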